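\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}{Definition}
\def\OO{\mathcal{O}}
\def\PP{\mathbb{P}}
\def\A{\mathbb{A}}
\def\T{\mathcal{T}}
\def\rk{\operatorname{rk}}
\def\Mor{\operatorname{Mor}}

\begin{document}
\title[Birational classification of PGL$(2)$ actions on Grassmannians]{Birational classification of PGL$(2)$ actions on Grassmannians and moduli of rational curves with given restricted tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Grassmannian of spaces of binary forms is stratified by the numerical type of Alzati and Re into irreducible, rational, $PGL(2)$-invariant varieties. We classify all these strata up to equivariant birational equivalence and prove that all their quotients by $PGL(2)$ are rational, over any field of characteristic zero. In dimension at least five the only invariants are the dimension and a parity, which is read off from the numerical type. The same classification holds for all generically free $PGL(2)$ actions on iterated Grassmann bundles. It follows that the moduli space of rational curves with any given splitting type of the restricted tangent bundle is rational.
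\end{abstract}
\maketitle

\section{Introduction}
Let $U$ be a vector space of dimension two. The group $PGL(2)$ acts on the Grassmannian $Gr(e+1,S^dU)$, and its orbits are the linear systems of binary forms up to a change of variables. Alzati and Re \cite{AR} attached to every proper subspace $T\subset S^dU$ a \emph{numerical type} $\tau=(a,b_1,\ldots,b_r)$. They proved that the subspaces of type $\tau$ form an irreducible rational variety $G_\tau$, and that for $a=-1$ the type is equivalent to the splitting of the restricted tangent bundle of the rational normal curve projected from $\PP(T)$. These strata also appear, in dual form, in the work of Iarrobino \cite{Ia}, and as families of curves in that of Ramella \cite{Ra}.

The rationality of $G_\tau$ does not take the group into account, and for the space of orbits it gives only unirationality. Here we determine the birational type of $G_\tau$ \emph{together with its action}, for every $d$ and $\tau$. If $n=\dim G_\tau\geq5$, then $G_\tau$ is equivariantly birational to exactly one of
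\[
PGL(2)\times\A^{n-3},\qquad (S^2U\oplus S^2U)\times\A^{n-6},
\]
with trivial action on the affine spaces, and a parity condition on $\tau$ decides which. For $n\leq4$ there are eight classes. In all cases $G_\tau/PGL(2)$ is rational, even over $\mathbb Q$. This is Theorem \ref{thm:strata} in section 5. For the open stratum it says that $Gr(j,S^dU)$ is equivariantly birational to $\PP(S^{j(d+1-j)}U)$.

For a single form, the rationality of $\PP(S^dU)/PGL(2)$ over $\mathbb C$ is the theorem of Katsylo and Bogomolov \cite{K1,BK}, and reducible representations were treated in \cite{K2}. Shepherd-Barron \cite{SB} dealt with pencils of forms of large even degree. Ma \cite[Proposition 3.3]{M1} dealt with plane curves of even degree $d\geq6$ having a point of multiplicity $d-1$. For more general quotients of Grassmannians, the results we know of concern stable rationality, see \cite[Proposition 5.4]{BB} and \cite[\S4.1]{M2}. On the equivariant side, the closest result is Katsylo's \cite{K3}: generically free \emph{linear} representations of $PGL(2)$ are birationally classified by their dimension. This fails for some other groups \cite{RY}. Our proofs do not use these theorems.

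The idea is to work with all iterated Grassmann bundles at once; we call them \emph{towers}. The construction used in \cite{AR} to prove rationality shows that $G_\tau$ is a tower. In section 3 we alternate this construction with the self-duality of $S^dU$. This gives a kind of Euclidean algorithm, which exhibits each Grassmannian as a tower over a projective space of binary forms. A computation with Jacobians then lowers the degree of the forms to $1$, $2$ or $4$. In section 4 we analyze the towers over these three spaces. The outcome is Theorem \ref{thm:towers}, which applies in particular to every action of $PGL(2)$ on a Grassmannian. Section 6 contains the application to rational curves, Theorem \ref{thm:curves}.

\section{Notations.}
We work over a field $k$ of characteristic zero. Varieties are quasi-projective and geometrically integral, maps are defined over $k$, and points are geometric points. We fix a basis $x,y$ of $U$ and set
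\[
\Gamma=PGL(U),\qquad V_n=S^nU,\qquad P_n=\PP(V_n),
\]
where $\PP$ denotes the space of lines. As $SL(2)$-modules, $V_n\cong V_n^*$. For $n$ even, $V_n$ is a $\Gamma$-module. The action on $\A^m$ is always trivial. We write $X\sim Y$ if there is an equivariant birational map from $X$ to $Y$, and $X/\Gamma$ for any variety with function field $k(X)^\Gamma$. An action is \emph{generically free} if a general point has trivial stabilizer. The stabilizer of a general point of $P_n$ is finite for $n\geq3$ and trivial for $n\geq5$.

The space $U^*$ acts on forms by derivations. For $T\subseteq V_d$, let $\partial T\subseteq V_{d-1}$ be the span of the first derivatives of the elements of $T$. Let $\partial^{-h}T\subseteq V_{d+h}$ be the space of forms all of whose derivatives of order $h$ lie in $T$, and let $\partial^b(f)$ be the span of the derivatives of order $b$ of a form $f$. Finally, $S_T\subseteq T$ is the span of the scheme-theoretic intersection of $\PP(T)$ with the rational normal curve $C_d\subset P_d$. We need the following results from \cite[Theorems 1 and 2, Propositions 3 and 5]{AR}.

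\begin{prop}[Alzati--Re]\label{prop:AR}
Let $T\subsetneq V_d$ have dimension $e+1$.
\begin{enumerate}
\item There are forms $f_i\in V_{d+b_i}$, with $b_1\geq\cdots\geq b_r\geq0$, such that
\[
T=S_T\oplus\bigoplus_{i=1}^r\partial^{b_i}(f_i),\qquad
\partial T=\partial S_T\oplus\bigoplus_{i=1}^r\partial^{b_i+1}(f_i).
\]
The summands have dimensions $a+1$, $b_i+1$ in the first sum and $a+1$, $b_i+2$ in the second. The numerical type $\tau=(a,b_1,\ldots,b_r)$ depends only on $T$. A type occurs exactly when $a+1+\sum(b_i+2)\leq d$.
\item The spaces of type $(a)$, that is those with $T=S_T$ of dimension $a+1$, are the kernels in $V_d$ of the nonzero operators $H\in S^{a+1}U^*$.
\item If $r'$ is the number of positive $b_i$, then $\partial^{-1}T$ has type $\tau'=(a,b_1-1,\ldots,b_{r'}-1)$.
\item The spaces of type $\tau$ form an irreducible variety $G_\tau=G^d_\tau$, with
\begin{equation}\label{eq:dim}
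\dim G^d_\tau=e+1+r(d-a-1)-\sum_{i,j\,:\,b_j\geq b_i}(b_j-b_i+1).
\end{equation}
\end{enumerate}
\end{prop}

By (1) one has $r=\dim\partial T-\dim T$. In (2) the kernel determines $[H]$, since its annihilator is $H\cdot S^{d-a-1}U^*$. By (3),
\begin{equation}\label{eq:ranks}
\dim\partial^{-h}T=a+1+\sum_i\max(b_i-h+1,0)\qquad(h\geq0),
\end{equation}
and these numbers determine $\tau$. Thus $G_\tau$, with its reduced structure, is defined over $\mathbb Q$ by rank conditions, and the proposition, proved in \cite{AR} over $\mathbb C$, holds over $\bar k$. We denote by $m_b$ the number of indices $i$ with $b_i=b$.

\section{Towers of Grassmann bundles}
By a \emph{bundle} on a $\Gamma$-variety $X$ we mean an $SL(2)$-linearized vector bundle on a dense invariant open subset of $X$, on which $-1\in SL(2)$ acts either as $1$ or as $-1$. The bundle is called \emph{even} or \emph{odd} accordingly. Maps of bundles are equivariant, and we shrink the open subset freely. So kernels and cokernels exist, and every bundle has a composition series with simple factors.

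\begin{definition}
A $\Gamma$-variety $Y$ is a \emph{tower over} $X$, written $Y\succeq X$, if there are $\Gamma$-varieties $X=X_0,\ldots,X_l=Y$ and bundles $E_i$ on $X_i$ with $X_{i+1}\sim Gr(j_i,E_i)$. A \emph{tower} is a tower over a point. A $\Gamma$-variety is \emph{odd} if it carries an odd bundle of rank one, and \emph{even} otherwise.
\end{definition}

The relation $\succeq$ is transitive, and $X\times Y\succeq X$ for every tower $Y$. The total space of an even bundle $E$ on $X$ is a tower over $X$, being open in $\PP(E\oplus\OO)$. A tower over a generically free variety is generically free. The parity of $X$ is an equivariant birational invariant. It plays the role of the weights of King and Schofield \cite{KS}.

Every line bundle on a smooth $SL(2)$-variety has exactly one linearization. Over $\bar k$ this holds because $SL(2)$ has trivial Picard group and no nontrivial characters, see \cite[\S2]{KKLV}, and uniqueness gives descent to $k$. Hence a rank one bundle in our sense on a smooth $\Gamma$-variety extends, with its linearization, to the whole variety.

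\begin{lm}\label{lm:parity}
Let $E$ be a bundle on $X$. Then $Gr(j,E)$ is odd if and only if either $X$ is odd, or both $j$ and $E$ are odd.
\end{lm}
\begin{proof}
We may assume that $X$ is smooth and that $E$ is defined on all of $X$. The line bundles on $Gr(j,E)$ are the $\pi^*L\otimes(\det\mathcal S)^i$, where $L$ is a line bundle on $X$ and $\mathcal S$ is the tautological subbundle. By uniqueness of linearizations, one of them is odd if and only if some $L$ is odd or $\det\mathcal S$ is odd.
\end{proof}

\subsection{The varieties $G_\tau$ as towers}
\begin{definition}
A numerical type $\tau$ in degree $d$ is \emph{even} if $a+1$ and all the numbers $m_b(d+b)$, for $b\geq0$, are even. Otherwise it is \emph{odd}.
\end{definition}

The fibration in the next proof is the one used in the proof of \cite[Theorem 2]{AR}.

\begin{prop}\label{prop:strata}
The variety $G^d_\tau$ is a tower, and it has the parity of $\tau$. If $a=-1$ and $r\geq1$, then $G^d_\tau\succeq Gr(m_{b_1},V_{d+b_1})$.
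\end{prop}
\begin{proof}
If $r=0$, then $G^d_\tau\sim P_{a+1}$ by Proposition \ref{prop:AR}(2). Let $r\geq1$. A space $T'\in G^{d+1}_{\tau'}$ has dimension $e+1-r$, so $\dim\partial T'=e+1-m_0$. The quotients $V_d/\partial T'$ therefore form a bundle $E$ on $G^{d+1}_{\tau'}$, of rank $d-e+m_0$ and with the parity of $d$. The equivariant morphism
\[
G^d_\tau\to Gr(m_0,E),\qquad T\mapsto\bigl(\partial^{-1}T,\ T/\partial(\partial^{-1}T)\bigr)
\]
is injective. Since $\sum(b_i+1)=e-a$, formula (\ref{eq:dim}) gives
\[
\dim G^d_\tau-\dim G^{d+1}_{\tau'}=r+r(d-a-1)-r'(d-a)-m_0(e-a)=m_0(d-e).
\]
So source and target have the same dimension, and the morphism is birational.

By iteration, $G^d_\tau$ is obtained from $P_{a+1}$ by forming Grassmann bundles $Gr(m_b,E_b)$ for $b=b_1,b_1-1,\ldots,0$, where $E_b$ is a quotient of $V_{d+b}\otimes\OO$. Lemma \ref{lm:parity} gives the parity. If $a=-1$, the first base is the point $T'=0$, and $E_{b_1}=V_{d+b_1}$.
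\end{proof}

\begin{prop}\label{prop:euclid}
For $1\leq j\leq n$ there is $m\geq n$ with $Gr(j,V_n)\succeq P_m$. Moreover $Gr(2,V_n)\sim P_{2n-2}$ for $n\geq2$.
\end{prop}
\begin{proof}
We use induction on $j$, for all $n$ at once. The case $j=1$ is trivial. For $j\geq2$, self-duality identifies $Gr(j,V_n)$ with the Grassmannian of subspaces $T\subset V_n$ of codimension $j$. Let $\tau$ be the type of its dense stratum. A general $\PP(T)$ is nonempty and misses the curve $C_n$, so $a=-1$ and $r\geq1$. Also
\[
m_{b_1}\leq r=\dim\partial T-\dim T\leq n-(n+1-j)=j-1.
\]
By Proposition \ref{prop:strata}, $Gr(j,V_n)\succeq Gr(m_{b_1},V_{n+b_1})$, and induction applies. For $j=2$ we get $r=1$ and $b_1=n-2$. Then $Gr(2,V_n)\succeq P_{2n-2}$, and the two dimensions agree.
\end{proof}

\subsection{Lowering the degree of a binary form}
We use the double bundle method of Bogomolov and Katsylo \cite{BK} in the following form. Let $A,B,C$ be irreducible $SL(2)$-modules and let $\theta$ be an invariant trilinear form on $A\times B\times C$. For $W\in Gr(j,A)$ and $[c]\in\PP(C)$ set
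\[
K_W=\{c\in C\mid\theta(W,B,c)=0\},\qquad E_c=\{\alpha\in A\mid\theta(\alpha,B,c)=0\}.
\]

\begin{lm}\label{lm:double}
Assume that $K_W\neq0$ for all $W$. Assume also that for some $W_0$ one has $K_{W_0}=\langle c_0\rangle$, where $\dim E_{c_0}$ is the minimum of the numbers $\dim E_c$. Then $Gr(j,A)\succeq\PP(C)$.
\end{lm}
\begin{proof}
On the open set $\Omega$ where $\dim K_W=1$, the rule $W\mapsto K_W$ is a morphism to $\PP(C)$. On the open set $\Omega'$ where $\dim E_c$ is minimal, the spaces $E_c$ form a bundle $E$. The pairs $(W,[c])\in\Omega\times\Omega'$ with $\theta(W,B,c)=0$ form an invariant set which is open both in the graph of the morphism and in $Gr(j,E)$. It contains $(W_0,[c_0])$, so $Gr(j,A)\sim Gr(j,E)$.
\end{proof}

\begin{prop}\label{prop:lower}
The following relations hold.
\begin{enumerate}
\item[\it(a)] $P_{2m-1}\succeq P_m$ for $m\geq2$.
\item[\it(b)] $P_6\succeq P_4$.
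\item[\it(c)] $P_{2m-2}\succeq P_{2m-6}$ for $m\geq5$.
\end{enumerate}
Hence every $Gr(j,V_n)$ with $1\leq j\leq n$ is a tower over $P_1$, $P_2$ or $P_4$.
\end{prop}
The map in (a) is Sylvester's canonizant, and the one in (b) is an instance of the $2$-form trick of \cite{SB}.
\begin{proof}
We write forms as polynomials in $t=x/y$. The Jacobian is the equivariant map
\[
J:V_m\otimes V_q\to V_{m+q-2},\qquad J(t^i,t^l)=(qi-ml)\,t^{i+l-1}.
\]
In each case we apply Lemma \ref{lm:double}.

{\it(a)}. Take $A=V_{2m-1}^*$, $B=V_{m-1}$, $C=V_m$, $j=1$ and $\theta(\alpha,g,c)=\alpha(gc)$. Then $K_W\neq0$ because $\dim C>\dim B$, and all $E_c$ have dimension $m$. If $W_0$ is spanned by the coefficient of $t^{m-1}$, then $K_{W_0}=\langle t^m\rangle$.

{\it(b)}. Take $A=V_6^*$, $B=C=V_4$, $j=1$ and $\theta(\alpha,g,c)=\alpha(J(g,c))$. Here $K_W$ is the kernel of a skew form on a space of dimension five, so it is nonzero. If $W_0$ is spanned by the coefficient of $t^3$, then $K_{W_0}=\langle t^2\rangle$. The space $E_c$ is the annihilator of $J(V_4,c)$, and $\dim J(V_4,c)\leq4$ since $J(c,c)=0$. Equality holds for $c=t^2$.

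{\it(c)}. Put $q=m-4$. Take $A=V_m$, $B=V_q$, $C=V_{2q+2}^*$, $j=2$ and $\theta(f,g,c)=c(J(f,g))$. Then $K_W\neq0$ because $\dim C=2\dim B+1$. Let $W_0=\langle t,\ t^2+t^m\rangle$. For $0\leq l\leq q$ we have
\[
J(t,t^l)=(q-ml)\,t^l,\qquad J(t^2+t^m,t^l)=(2q-ml)\,t^{l+1}+m(q-l)\,t^{q+3+l}.
\]
As $0<q<m$, the first formula puts $1,\ldots,t^q$ in $J(W_0,V_q)$. The second adds $t^{q+1}$ for $l=q$, and $t^{q+3},\ldots,t^{2q+2}$ for $l<q$. So $K_{W_0}$ is spanned by the coefficient $c_0$ of $t^{q+2}$.

The number $\theta(t^i,t^l,c_0)$ vanishes unless $i=m-1-l$. In that case it equals
\[
(m-4)(m-1)-2(m-2)l\equiv-2\pmod{m-2},
\]
which is nonzero because $m-2\geq3$. Thus the pairing $\theta(\cdot,\cdot,c_0)$ has the largest possible rank $q+1$, and $\dim E_{c_0}$ is minimal. We obtain $Gr(2,V_m)\succeq P_{2m-6}$, while $Gr(2,V_m)\sim P_{2m-2}$ by Proposition \ref{prop:euclid}.

The last assertion follows from Proposition \ref{prop:euclid}, since one of (a), (b), (c) lowers every positive degree other than $1,2,4$.
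\end{proof}

\section{The birational type of a tower}
We first introduce the varieties that serve as normal forms. The stabilizer of $[xy]\in P_2$ is $N=\mathbb G_m\rtimes\langle\sigma\rangle$, where $\lambda\in\mathbb G_m$ acts by $(x,y)\mapsto(\lambda x,y)$ and $\sigma$ exchanges $x$ and $y$. For $l\in\mathbb Z$ define the $N$-varieties
\[
\begin{array}{lll}
L_l=\PP^1,&\lambda\cdot v=\lambda^lv,&\sigma\cdot v=v^{-1},\\[1mm]
M_l=k^2,&\lambda\cdot(u,\bar u)=(\lambda^lu,\lambda^{-l}\bar u),&\sigma\cdot(u,\bar u)=(\bar u,u).
\end{array}
\]
In the coordinate $\varepsilon=(v-1)/(v+1)$, the variety $L_0$ is birationally the sign representation of $N/\mathbb G_m$. For an $N$-variety $Y$, let $\Gamma\times^NY$ be the associated fibration with fiber $Y$ over the open orbit $\Gamma/N\subset P_2$. Finally, consider the fivefold
\[
Z=\Gamma\times^N(M_1\times L_0).
\]

\begin{thm}\label{thm:towers}
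Let $X$ be a tower of dimension $n$. Then $X/\Gamma$ is rational over $k$. If the action is generically free, then
\[
X\sim\Gamma\times\A^{n-3}\ \text{ if $X$ is odd},\qquad X\sim Z\times\A^{n-5}\ \text{ if $X$ is even}.
\]
Moreover $Z\times\A^1\sim V_2\oplus V_2$.
\end{thm}

The proof takes five steps.

\medskip\noindent{\bf Step 1. Reduction to simple bundles.}
An \emph{elementary extension} of $X$ is either the total space of an even bundle of rank one, or a variety $Gr(i,F)$ with $F$ a simple bundle and $0<i<\rk F$.

\begin{lm}\label{lm:simple}
Let $X$ be a $\Gamma$-variety.
\begin{enumerate}
\item Every simple bundle on $X$ is a composition factor of some $V_n\otimes\OO_X$.
\item Assume that all $V_n\otimes\OO_X$ are direct sums of simple bundles. If $Y\succeq X$ and $\dim Y>\dim X$, then $Y$ is a tower over an elementary extension of $X$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $E$ be a bundle. We may assume that $X$ is smooth and that $E$ is defined everywhere. Choose a line bundle $L$ such that $L$ and $E\otimes L$ are globally generated. Spaces of sections of linearized bundles are unions of finite dimensional $SL(2)$-modules. So there are surjections $V\otimes\OO\to E\otimes L$ and $V'\otimes\OO\to L$, with $V,V'$ finite dimensional. Then $E$ is a quotient of $V\otimes L^{-1}\subseteq V\otimes V'^*\otimes\OO$. This proves (1). It also shows that, under the assumption of (2), every bundle is a direct sum of simple ones.

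For (2) it is enough to treat $Y=Gr(j,E)$ with $0<j<\rk E$, and we use induction on $\rk E$. If $E$ is simple there is nothing to prove. Otherwise, passing to the dual if needed, assume $2j\leq\rk E$. Write $E=E'\oplus E''$ with $\rk E'\geq\rk E''>0$, so that $j\leq\rk E'$. A general subspace is the graph of a linear map from its projection in $E'$ to $E''$. Hence $Y$ is birational to the even bundle $\mathcal{H}om(\mathcal S,E'')$ on $Gr(j,E')$.

If $j<\rk E'$ we conclude by induction. If $j=\rk E'$, then $Y$ is birational to a nonzero even bundle on $X$, so it is a tower over the total space of a simple summand $F$. If $\rk F=1$ we are done. If $\rk F>1$, that total space is birational to the even bundle $\OO(-1)$ on the elementary extension $\PP(F)$.
\end{proof}

\noindent{\bf Step 2. Towers over $P_1$.}
Let $X$ be generically free and put $K=k(X)^\Gamma$. The generic fiber of $X\dashrightarrow X/\Gamma$ is birationally a $\Gamma$-torsor over $K$. This torsor is $\operatorname{Isom}(\PP^1,Q_X)$ for a conic $Q_X$ over $K$, the generic fiber of $(X\times P_1)/\Gamma\dashrightarrow X/\Gamma$. An equivariant rational map $X\dashrightarrow P_1$ gives a $K$-point of $Q_X$, and then $Q_X\cong\PP^1_K$ and the torsor is trivial. Thus, for generically free $X$,
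\begin{equation}\label{eq:split}
\text{if there is an equivariant map }X\dashrightarrow P_1,\text{ then }X\sim\Gamma\times(X/\Gamma).
\end{equation}

We also use Miyata's lemma \cite{Mi}: if $R$ is a field and $\Delta$ is a group of automorphisms of the ring $R[z]$ preserving $R$, then $R(z)^\Delta=R^\Delta(p)$ for some invariant polynomial $p$, possibly constant.

\begin{prop}\label{prop:P1}
If $X\succeq P_1$, then $X/\Gamma$ is rational.
\end{prop}
\begin{proof}
This holds for $P_1$, so it suffices to pass from $X\succeq P_1$ to $Gr(j,E)$. On $P_1$ the bundle $V_n\otimes\OO$ has a complete flag of subbundles, given at $[\ell]$ by divisibility by the powers of $\ell$. By Lemma \ref{lm:simple}(1), all simple bundles on $X$ have rank one, and $E$ has a complete flag.

Choose a basis of $E$ over $k(X)$ adapted to the flag. The subspaces complementary to its member of corank $j$ are the graphs of matrices $z=(z_{il})$, and $k(Gr(j,E))=k(X)(z_{il})$. An element $g\in SL(2,k)$ acts by $z\mapsto(A_gz+B_g)D_g^{-1}$, where the matrices have entries in $k(X)$ and $A_g,D_g$ are upper triangular. Order the $z_{il}$ by increasing $l-i$. Then $g$ sends each variable to an affine function of itself and the preceding ones. Since $SL(2,k)$ is Zariski dense, repeated use of Miyata's lemma shows that $k(Gr(j,E))^\Gamma$ is purely transcendental over $k(X)^\Gamma$.
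\end{proof}

\noindent{\bf Step 3. Towers over $P_2$.}
These can be listed completely.

\begin{prop}\label{prop:P2}
If $X\succeq P_2$, then $X\sim\Gamma\times^NY$, where
\begin{equation}\label{eq:Y}
Y=Y_1\times Y_2\times\A^h,\qquad Y_1\in\{\mathrm{pt}\}\cup\{L_l,M_l\mid l\geq1\},\quad Y_2\in\{\mathrm{pt},L_0\}.
\end{equation}
\end{prop}
\begin{proof}
We first show that any product of varieties $L_l$, $M_m$ and $\A^1$ is $N$-birational to one of the form (\ref{eq:Y}). Clearly $L_{-l}\cong L_l$ and $M_{-m}\cong M_m$. Monomial changes of coordinates give
\[
\begin{array}{ll}
L_l\times L_{l'}\sim L_l\times L_{l'-l},&v'\mapsto v'/v,\\
M_m\times M_{m'}\sim M_m\times M_{m'-m},&(u',\bar u')\mapsto(u'/u,\bar u'/\bar u),\\
M_m\times L_l\sim M_{m-l}\times L_l,&(u,\bar u)\mapsto(u/v,\bar uv),\\
M_m\times L_l\sim M_m\times L_{l-2m},&v\mapsto v\bar u/u.
\end{array}
\]
If two factors have positive index, one of these moves lowers the sum of the absolute values of the indices. For $M_m\times L_l$ one uses the third move if $l<2m$ and the fourth otherwise. So we may assume that at most one index is nonzero. We reach (\ref{eq:Y}) by using $M_0\sim L_0\times\A^1$ and $L_0\times L_0\sim L_0\times\A^1$, the latter given by $(\varepsilon,\varepsilon')\mapsto(\varepsilon,\varepsilon'/\varepsilon)$.

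The proposition holds for $P_2$, with $Y$ a point. By Lemma \ref{lm:simple}(2) and induction on the dimension, it remains to prove two facts about $X=\Gamma\times^NY$, with $Y$ as in (\ref{eq:Y}). The bundles $V_n\otimes\OO_X$ must be direct sums of simple ones, and every elementary extension of $X$ must come from a product as above.

The bundle $V_n\otimes\OO_X$ is the direct sum of the subbundles whose fibers along $Y$ are $\langle x^iy^{n-i},x^{n-i}y^i\rangle$, for $2i\geq n$. Let $F$ be one of rank two. Its projectivization along $Y$ is $Y\times L_{2i-n}$. A rank one subbundle of $F$ is an $N$-equivariant map $\psi:Y\dashrightarrow L_{2i-n}$. This map is not identically $0$ or $\infty$, since $\sigma$ exchanges these points. Then $-\psi$ defines a complementary subbundle. So $F$ is either simple or a sum of two bundles of rank one, which proves the first fact. By Lemma \ref{lm:simple}(1), every simple bundle of rank greater than one is such an $F$. The corresponding elementary extension adds a factor $L_{2i-n}$ to $Y$.

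Now take an even bundle of rank one. Replace $Y_2$, if it is $L_0$, by the affine line with coordinate $\varepsilon$. Replace $Y_1$, if it is $L_l$, by its open subset $v\neq0,\infty$. The bundle extends to $X$ and restricts to an $N$-linearized line bundle on $Y$. As $\operatorname{Pic}Y=0$, it has a fiber coordinate $w$. The units on $\mathbb G_m\times Y$ are scalar multiples of monomials in $\lambda$ and $v$, where $v$ occurs only if $Y_1=L_l$. Since $\lambda=1$ acts trivially and $\sigma^2=1$, it follows that
\[
\lambda^*w=\lambda^mw,\qquad\sigma^*w=\pm v^iw
\]
for some integers $m,i$, with $i=0$ unless $Y_1=L_l$. Replacing $w$ by $vw$ changes $i$ to $i-2$, so we may assume $i\in\{0,1\}$. Note that $\sigma^*w$ has weight $-m$. If $i=0$, then $m=0$, and the total space is birational to $Y\times\A^1$ or $Y\times L_0$. If $i=1$, then $k(v,w)=k(w,\sigma^*w)$, and the total space is birational to $M_m\times Y_2\times\A^h$.
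\end{proof}

For $Y$ as in (\ref{eq:Y}), the field $k(\Gamma\times^NY)^\Gamma=k(Y)^N$ is freely generated by the coordinates of $\A^h$, by $u\bar u$ if $Y_1=M_l$, and by $\varepsilon^2$ if $Y_2=L_0$. So the quotient is rational.

Suppose that the action is generically free. Then $\mathbb G_m$ acts faithfully, so $Y_1$ is $L_1$ or $M_1$. Also $Y_2=L_0$, since otherwise a general point is fixed by some $\lambda\sigma$. If $Y_1=M_1$, we get $Z\times\A^h$. If $Y_1=L_1$, the $N$-isomorphism $L_1\cong P_1$ gives an equivariant map $\Gamma\times^NY\to P_1$, and (\ref{eq:split}) gives $\Gamma\times\A^{h+1}$.

\medskip\noindent{\bf Step 4. Towers over $P_4$.}

\begin{prop}\label{prop:P4}
A tower over $P_4$ is either equivalent to some $P_4\times\A^h$, or is a tower over $P_1$ or $P_2$.
\end{prop}
\begin{proof}
Let $X=P_4\times\A^h$, and write $\mathcal V_n=V_n\otimes\OO_X$. Let $I_2,I_3$ be the invariants of degrees $2,3$ of a quartic $\phi$, and let $\operatorname{He}(\phi)$ be its Hessian. The linear map
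\[
U^*\oplus U^*\to V_3,\qquad(D,D')\mapsto D\phi+D'\operatorname{He}(\phi)
\]
is bijective for $\phi=x^4+y^4$, whose Hessian is a nonzero multiple of $x^2y^2$. So it is bijective for general $\phi$. A general point of $P_4$ has a unique representative with $I_2(\phi)=I_3(\phi)\neq0$. Using it we obtain $\mathcal V_3\cong\mathcal V_1^{\oplus2}$. Therefore
\[
\mathcal V_1\otimes\mathcal V_1\cong\mathcal V_0\oplus\mathcal V_2,\qquad
\mathcal V_1\otimes\mathcal V_2\cong\mathcal V_1\oplus\mathcal V_3\cong\mathcal V_1^{\oplus3}.
\]
Hence $\mathcal V_1^{\otimes n}$, which contains $\mathcal V_n$, is a direct sum of copies of $\mathcal V_0,\mathcal V_1,\mathcal V_2$.

We claim that $\mathcal V_1$ and $\mathcal V_2$ are simple, and we may check this over $\bar k$. By self-duality, a proper nonzero subbundle would give an equivariant rational map $\psi$ from $X$ to $P_1$ or $P_2$. Consider the line $\Lambda=\PP\langle x^4+y^4,x^2y^2\rangle$. It is fixed pointwise by the Klein group generated by $\sigma$ and $\lambda=-1$, and it is preserved by the normalizer $\mathfrak S_4$ of that group. As $\Gamma\cdot\Lambda$ is dense in $P_4$, the map $\psi$ is defined at a general point of $\Lambda\times\A^h$, and its value there is fixed by the Klein group. There is no such point in $P_1$. In $P_2$ there are three, namely $[xy]$ and $[x^2\pm y^2]$, so $\psi$ is constant on $\Lambda\times\A^h$. This is impossible, since $\mathfrak S_4$ permutes the three points transitively.

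Thus Lemma \ref{lm:simple} applies, and the only simple bundles on $X$ are $\mathcal V_0,\mathcal V_1,\mathcal V_2$. The elementary extensions of $X$ are $X\times\A^1$, $X\times P_1$ and $X\times P_2$. The last two are towers over $P_1$ and $P_2$. For the first one we repeat the argument with $h+1$ in place of $h$.
\end{proof}

\noindent{\bf Step 5. Conclusion.}
On $\A^h$ the bundles $V_m\otimes\OO$ are simple, so the elementary extensions are $\A^{h+1}$ and the $\A^h\times Gr(j,V_m)$ with $1\leq j\leq m$. By Lemma \ref{lm:simple}(2), a tower $X$ of dimension $n$ is therefore either equivalent to $\A^n$ or a tower over one of these Grassmannians. By Propositions \ref{prop:lower} and \ref{prop:P4}, one of the following holds:
\[
X\sim\A^n,\qquad X\sim P_4\times\A^{n-4},\qquad X\succeq P_1,\qquad X\succeq P_2.
\]
In the first two cases the action is not generically free, and the quotient is rational because $k(P_4)^\Gamma=k(I_2^3/I_3^2)$. In the last two cases the quotient is rational by Steps 2 and 3. The same steps show that a generically free $X$ is equivalent to $\Gamma\times\A^{n-3}$ or to $Z\times\A^{n-5}$.

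The fiber over $[xy]$ of the map $V_2\oplus V_2\dashrightarrow P_2$, $(f,g)\mapsto[f]$, is open in
\[
\langle xy\rangle\oplus\langle xy\rangle\oplus\langle x^2,-y^2\rangle\sim L_0\times L_0\times M_1\sim M_1\times L_0\times\A^1.
\]
Here we use that $\gamma\in GL(2)$ acts on the $\Gamma$-module $V_2$ as $S^2\gamma/\det\gamma$. So $V_2\oplus V_2\sim Z\times\A^1$. By Lemma \ref{lm:parity}, every $\Gamma$-module is even, and a factor $\A^h$ does not change the parity. Hence $Z\times\A^{n-5}$ is even. On the other hand $\Gamma\times\A^{n-3}$ is odd, as it carries the pullback of $\OO_{P_1}(1)$. Theorem \ref{thm:towers} is proved.\qed

\medskip\noindent{\bf Remark.}
An action of $\Gamma$ on a Grassmannian, or on a variety of flags in a vector space $V$, comes from a homomorphism $\Gamma\to PGL(V)$. This lifts to a representation of $SL(2)$ in which $-1$ acts as a scalar. So Theorem \ref{thm:towers} covers all such actions and their products, whether or not $V$ is irreducible.

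\section{The birational type of the varieties $G_\tau$}
We can now classify the strata.

\begin{thm}\label{thm:strata}
Let $\tau$ be any numerical type in any degree $d$, and let $n=\dim G_\tau$ be given by (\ref{eq:dim}). Then $G_\tau/\Gamma$ is rational over $k$. Moreover:
\begin{enumerate}
\item If $n\geq5$ and $\tau$ is odd, then $G_\tau\sim\Gamma\times\A^{n-3}$.
\item If $n\geq5$ and $\tau$ is even, then $n\geq6$ and $G_\tau\sim(V_2\oplus V_2)\times\A^{n-6}$.
\item If $n\leq4$, then $G_\tau$ is equivalent to exactly one of
\[
P_0,\quad P_1,\quad P_2,\quad P_3,\quad P_4,\quad P_1\times P_2,\quad P_1\times P_3,\quad P_2\times P_2,
\]
and all eight occur.
\end{enumerate}
In particular, two strata of dimension at least five, in the same or in different Grassmannians, are equivariantly birational if and only if they have the same dimension and the same parity.
\end{thm}
\begin{proof}
The quotient is rational by Proposition \ref{prop:strata} and Theorem \ref{thm:towers}. For the rest we prove the following alternative.

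\smallskip
$(*)$ \emph{Either $G_\tau\succeq P_m$ for some $m\geq5$, or $G_\tau\sim P_i\times P_j$ with $0\leq i\leq4$ and $j\in\{0,2,3,4\}$.}
\smallskip

This is clear if $r=0$. Let $r\geq1$, and put $d_0=d-a-1$ and $\tau_0=(-1,b_1,\ldots,b_r)$. A nonzero $H\in S^{a+1}U^*$ maps $V_{d+h}$ onto $V_{d_0+h}$ with kernel of dimension $a+1$, and it commutes with derivations. So for $T_0\in G^{d_0}_{\tau_0}$ the space $T=H^{-1}(T_0)$ satisfies $\partial^{-h}T=H^{-1}(\partial^{-h}T_0)$, and it has type $\tau$ by (\ref{eq:ranks}). By Proposition \ref{prop:AR}(2) we have $\ker H\subseteq S_T$, with equality for dimension reasons. Thus $T$ determines both $[H]$ and $T_0=H(T)$. Comparing dimensions by (\ref{eq:dim}), we obtain
\begin{equation}\label{eq:product}
G^d_\tau\sim P_{a+1}\times G^{d_0}_{\tau_0}.
\end{equation}

Both factors are towers, so $(*)$ holds if $a+1\geq5$. By Propositions \ref{prop:strata} and \ref{prop:euclid} it also holds if $d_0+b_1\geq5$. If $d_0+b_1\leq4$, the inequality $\sum(b_i+2)\leq d_0$ leaves the following cases:
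\[
\begin{array}{lll}
\tau_0=(-1,0),&d_0=2,3,4,&G_{\tau_0}\sim P_{d_0};\\
\tau_0=(-1,1),&d_0=3,&G_{\tau_0}\sim P_4;\\
\tau_0=(-1,0,0),&d_0=4,&G_{\tau_0}\sim Gr(2,V_4)\sim P_6.
\end{array}
\]
This proves $(*)$.

Let $n\geq5$. In the first case of $(*)$ the action is generically free. The same is true in the second case: one factor has degree at least $3$, and the finite stabilizer of its general point acts faithfully on the other factor, which has positive degree. If $n=5$, then $G_\tau$ is equivalent to $P_5$ or to a product with $i+j=5$, and these are odd. Now (1) and (2) follow from Theorem \ref{thm:towers} and Proposition \ref{prop:strata}.

If $n\leq4$, then $(*)$ gives the list in (3). All its members occur, for the types $(a)$ and $(a,0)$, by (\ref{eq:product}). The general stabilizers of $P_3$ and $P_1\times P_2$ have orders $6$ and $2$. Those of $P_4$, $P_2\times P_2$ and $P_1\times P_3$ have orders $4$, $2$ and $1$. So no two members are equivalent.
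\end{proof}

\begin{cor}\label{cor:grass}
For all $1\leq j\leq d$ one has $Gr(j,S^dU)\sim\PP(S^{j(d+1-j)}U)$.
\end{cor}
\begin{proof}
Both varieties have a dense stratum of dimension $n=j(d+1-j)$. By Lemma \ref{lm:parity}, each is odd exactly when $j$ and $d$ are odd. So Theorem \ref{thm:strata} applies if $n\geq5$. If $n\leq4$, then either $j\in\{1,d\}$, or $(j,d)=(2,3)$ and Proposition \ref{prop:euclid} applies.
\end{proof}

\section{Moduli of rational curves with given restricted tangent bundle}
Let $1\leq s\leq d-1$. For a nondegenerate map $f:\PP^1\to\PP^s$ of degree $d$, the bundle $f^*T_{\PP^s}$ has the form
\[
\T=\bigoplus_{c\geq d+1}\OO_{\PP^1}(c)^{\oplus n_c},\qquad\sum n_c=s,\quad\sum c\,n_c=(s+1)d.
\]
Fix such a $\T$ and let $\Mor_\T$ be the variety of maps with $f^*T_{\PP^s}\cong\T$. Each $f$ is a projection of $C_d$ from a vertex $\PP(T)$. By \cite[Theorem 3 and its proof]{AR}, the map $f\mapsto T$ makes $\Mor_\T$ a principal $PGL(s+1)$-bundle over $G_\tau$, where $\tau$ is given by $a=-1$ and $m_b=n_{d+b+2}$. So the moduli space of these curves, up to reparametrization and projective equivalence, is birationally
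\[
\mathcal M_\T=\Mor_\T/(\Gamma\times PGL(s+1))=G_\tau/\Gamma.
\]
When $\dim G_\tau\geq5$, the source of the generic curve is the conic $Q_{G_\tau}$ over $k(\mathcal M_\T)$ of Step 2.

\begin{thm}\label{thm:curves}
The following hold for every splitting type $\T$.
\begin{enumerate}
\item The moduli space $\mathcal M_\T$ is rational over $k$.
\item For every $p\geq0$, the space $(\Mor_\T\times P_1^{\,p})/\Gamma$ of unparametrized curves in $\PP^s$ with $p$ marked points is rational over $k$. So is its quotient by $PGL(s+1)$.
\item Let $n=\dim G_\tau\geq5$. If some $c\,n_c$ is odd, the generic curve is isomorphic to $\PP^1$ over $k(\mathcal M_\T)$. Otherwise one can write $k(\mathcal M_\T)=k(t_1,\ldots,t_{n-3})$ in such a way that the generic curve is the conic $\xi^2-t_1\eta^2=t_2\zeta^2$, which has no rational point.
\end{enumerate}
\end{thm}
\begin{proof}
The variety $\Mor_\T$ is open in the projectivization of the bundle on $G_\tau$ with fibers $\operatorname{Hom}(V_d/T,k^{s+1})$. Hence $G_\tau\times P_1^{\,p}$ and $\Mor_\T\times P_1^{\,p}$ are towers, and Theorem \ref{thm:towers} gives (1) and (2).

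By definition, $\tau$ is even if and only if $c\,n_c$ is even for all $c\geq d+2$. In that case $(d+1)n_{d+1}$ is even too. This is clear for $d$ odd, and for $d$ even it follows from $\sum c\,n_c=(s+1)d$. So if some $c\,n_c$ is odd, then $G_\tau\sim\Gamma\times\A^{n-3}$ and the conic is split.

Otherwise $G_\tau\sim Z\times\A^{n-5}$. Take $t_1=\varepsilon^2$, $t_2=u\bar u$, and let the other $t_i$ be the coordinates of $\A^{n-5}$. The function field of the conic is $k(M_1\times L_0\times L_1\times\A^{n-5})^N$. The invariants of $\mathbb G_m$ are generated by $z=u/v$, $\bar z=\bar uv$, $\varepsilon$ and the $t_i$. The involution $\sigma$ exchanges $z$ and $\bar z$ and changes the sign of $\varepsilon$. So the invariants of $N$ are generated over $k(t_1,\ldots,t_{n-3})$ by $\xi=(z+\bar z)/2$ and $\eta=(z-\bar z)/(2\varepsilon)$, which satisfy $\xi^2-t_1\eta^2=t_2$. A rational point would trivialize the generic torsor, and then $G_\tau$ would be odd.
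\end{proof}

\noindent{\bf Example.}
The three strata of rational sextics in $\PP^3$, and one stratum of plane sextics, are as follows.
\[
\begin{array}{c|c|c|c|c}
s&\text{splitting type}&\tau&\dim G_\tau&\text{normal form}\\ \hline
3&(8,8,8)&(-1,0,0,0)&12&(V_2\oplus V_2)\times\A^6\\
3&(9,8,7)&(-1,1,0)&11&\Gamma\times\A^8\\
3&(10,7,7)&(-1,2)&8&(V_2\oplus V_2)\times\A^2\\
2&(10,8)&(-1,2,0)&11&(V_2\oplus V_2)\times\A^5
\end{array}
\]
The second and fourth rows show that the parity of a stratum is not determined by its dimension.

\section{Concluding remarks}
Theorem \ref{thm:strata} supplements the discrete invariants of \cite{AR} with a complete set of continuous ones. On a stratum of dimension $n\geq5$ there are $n-3$ algebraically independent rational invariants, defined over $\mathbb Q$, which separate general orbits. If the type is odd, a general orbit has a representative depending rationally on these invariants, but the action does not become linear after multiplication by any $\A^h$. If the type is even, the action is birationally linear, but no such representative exists.

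\subsection{Further questions.}
Characteristic zero is used in an essential way, notably through the isomorphism $V_n\cong V_n^*$ in Proposition \ref{prop:euclid} and the coefficients of the Jacobian in Proposition \ref{prop:lower}. We do not know whether the classification holds in positive characteristic.

\begin{thebibliography}{KKLV}
\bibitem[AR]{AR} A. Alzati, R. Re, \emph{PGL(2) actions on Grassmannians and projective construction of rational curves with given restricted tangent bundle}, J. Pure Appl. Algebra 219 (2015); arXiv:1405.2753.
\bibitem[BB]{BB} C. B\"ohning, H.-C. Graf v. Bothmer, \emph{A Clebsch--Gordan formula for $SL_3$ and applications to rationality}, arXiv:0812.3278.
\bibitem[BK]{BK} F. A. Bogomolov, P. I. Katsylo, \emph{Rationality of some quotient varieties}, Mat. Sb. 126(168) (1985), 584--589.
\bibitem[Ia]{Ia} A. Iarrobino, \emph{Ancestor ideals of vector spaces of forms, and level algebras}, J. Algebra 272 (2004), 530--580.
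\bibitem[K1]{K1} P. I. Katsylo, \emph{Rationality of the orbit spaces of irreducible representations of the group $SL_2$}, Math. USSR-Izv. 22 (1984), 23--32.
\bibitem[K2]{K2} P. I. Katsylo, \emph{Rationality of fields of invariants of reducible representations of $SL_2$}, Moscow Univ. Math. Bull. 39 (1984).
\bibitem[K3]{K3} P. I. Katsylo, \emph{On the birational classification of linear representations}, preprint, Max-Planck-Institut f\"ur Mathematik, Bonn, 1992.
\bibitem[KS]{KS} A. King, A. Schofield, \emph{Rationality of moduli of vector bundles on curves}, Indag. Math. 10 (1999), 519--535.
\bibitem[KKLV]{KKLV} F. Knop, H. Kraft, D. Luna, T. Vust, \emph{Local properties of algebraic group actions}, in: Algebraische Transformationsgruppen und Invariantentheorie, DMV Sem. 13, Birkh\"auser, 1989, 63--75.
\bibitem[M1]{M1} S. Ma, \emph{The rationality of the moduli spaces of trigonal curves of odd genus}, arXiv:1012.0983.
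\bibitem[M2]{M2} S. Ma, \emph{Rationality of some tetragonal loci}, arXiv:1302.3367.
\bibitem[Mi]{Mi} T. Miyata, \emph{Invariants of certain groups I}, Nagoya Math. J. 41 (1971), 69--73.
\bibitem[Ra]{Ra} L. Ramella, \emph{La stratification du sch\'ema de Hilbert des courbes rationnelles de $\PP^n$ par le fibr\'e tangent restreint}, C. R. Acad. Sci. Paris S\'er. I 311 (1990), 181--184.
\bibitem[RY]{RY} Z. Reichstein, B. Youssin, \emph{A birational invariant for algebraic group actions}, Pacific J. Math. 204 (2002), 223--246.
\bibitem[SB]{SB} N. I. Shepherd-Barron, \emph{The rationality of some moduli spaces of plane curves}, Compositio Math. 67 (1988), 51--88.
\end{thebibliography}
\end{document}
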